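\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\cH}{{\mathcal H}}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\numberwithin{equation}{section}

\title{Extendable Latin transversals and starters compatible with a partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05B15; Secondary 05C70, 11B75, 20K01}
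\keywords{Latin transversal, Snevily's conjecture, orthomorphism, starter, $1$-factorization}

\begin{document}

\begin{abstract}
Snevily conjectured, and Arsovski proved, that every square subarray of the addition table of an abelian group of odd order has a Latin transversal. We show that this transversal can always be chosen to extend to a transversal of the whole table. Equivalently, any two subsets of equal size are mapped onto one another by an orthomorphism. The proof rests on a congruence modulo $2$ between a subarray and its complement. We apply the result to two open problems on $1$-factorizations compatible with a sign pattern. For the cross-part problem of Afifurrahman et al., we give an exact two-fold solution in every order and an asymptotically optimal one-fold solution. For the problem of Ball, Ortega--Moreno, and Prodromou on arbitrary groups of odd order, we obtain a proportion $1-1/p-o(1)$ of the required edges, where $p$ is the least prime dividing the order of the commutator subgroup.
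\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $G$ is a finite group of order $n$. Abelian groups are written additively, except in Sections~\ref{sec:round} and~\ref{sec:nonab}. The complement of a subset $X$ of a group is denoted by $X^c$.

Suppose that $n$ is odd. The \emph{length} of an edge $\{x,y\}$ of the complete graph on $G$ is the pair $\{x^{-1}y,y^{-1}x\}$, so there are $(n-1)/2$ lengths. A \emph{partial starter} is a set of pairwise disjoint edges with distinct lengths. It is a \emph{starter} if it has $(n-1)/2$ edges. Joining the element missed by a starter to a new vertex $c$ gives a $1$-factor of $K_{n+1}$, and the left translates of this $1$-factor form a $1$-factorization.

Ball, Ortega--Moreno, and Prodromou \cite{BOP19} studied $1$-factorizations whose factors are indexed by the non-constant rows of a normalized Hadamard matrix; see \cite{KNR} for earlier related work. Under their restriction (R1), every edge of a factor joins entries of opposite sign in the corresponding row. Under (R2), it joins entries of equal sign. When the rows are the translates of a single partition $G=A\sqcup B$, as for Paley matrices, it suffices to find one suitable starter. Call an edge \emph{crossing} if it has one end in $A$ and one in $B$. The two restrictions lead to the following problems.

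\begin{problem}[{\cite[Problem~2.7 and the remark after it]{BOP19}}]\label{prob:same}
Let $G$ be a group of odd order and let $G=A\sqcup B$. Is there a starter with no crossing edge?
\end{problem}

\begin{problem}[{see \cite[Open Problem~2]{A25}}]\label{prob:cross}
Let $G$ be an abelian group of odd order and let $G=A\sqcup B$ with $|A|=|B|+1$. Is there a starter all of whose edges are crossing?
\end{problem}

Yip, Yoo, and Yu \cite{YYY} solved Problem~\ref{prob:same} for abelian groups. Completing the work of \cite{A25,BOP19}, they also solved Problem~\ref{prob:cross} for the quadratic residue partition of $\F_p$. Recall that an \emph{orthomorphism} of an abelian group is a permutation $\pi$ for which $x\mapsto\pi(x)-x$ is again a permutation. Their proof for Problem~\ref{prob:same} shows that the number of orthomorphisms with $\pi(A)=A$ is odd. They remark that this method does not appear to reach Problem~\ref{prob:cross}, where one set has to be sent onto a different one.

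Sending one set onto another is the subject of a well-known conjecture of Snevily \cite{Sn}: if $A$ and $B$ are subsets of equal size of an abelian group of odd order, then there is a bijection $\sigma:A\to B$ with distinct differences $\sigma(a)-a$. After replacing $A$ by $-A$, this says that every square subarray of the addition table has a Latin transversal. It was proved by Alon \cite{Alon} for prime order, by Dasgupta, K\'arolyi, Serra, and Szegedy \cite{DKSS} for cyclic groups, and by Arsovski \cite{Ars} in general. For later work on subarrays and on related pairing problems, see \cite{HN,MP,Zab}.

Arsovski's theorem can be applied to $(A,B)$ and to $(A^c,B^c)$ separately, but the two bijections will then usually share differences. Our main theorem says that this can always be avoided, even though the two bijections must then use every element of $G$ exactly once between them.

\begin{theorem}\label{thm:main}
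Let $G$ be an abelian group of odd order, and let $A,B\subseteq G$ with $|A|=|B|$. Then $G$ has an orthomorphism $\pi$ with $\pi(A)=B$.
\end{theorem}

This contains Arsovski's theorem, and for $A=B$ it is the existence statement for orthomorphisms in \cite{YYY}. It fails in every abelian group of even order: take $A=B=\{0,t\}$ with $t$ of order $2$. It also fails for partitions into three parts, as the singletons of $\Z_3$ show. To our knowledge, it is new even for groups of prime order.

For $A,B,C\subseteq G$ of equal size, let $N(A,B,C)$ be the number of bijections $\sigma:A\to B$ such that $\{\sigma(a)-a:a\in A\}=C$. Theorem~\ref{thm:main} comes from the following duality.

\begin{theorem}\label{thm:dual}
Let $G$ be an abelian group of odd order, and let $A,B,C\subseteq G$ have equal size. Then
\[
N(A,B,C)\equiv N(A^c,B^c,C^c)\pmod 2.
\]
\end{theorem}

If $\sigma$ is counted by $N(A,B,C)$, then the right-hand side is the number of orthomorphisms extending $\sigma$. In particular, a partial transversal of the addition table can be completed whenever it is determined by its sets of rows, columns and symbols.

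We now return to the two problems. Theorem~\ref{thm:main} solves the two-fold version of Problem~\ref{prob:cross} in every order, even with the uncovered element prescribed.

\begin{theorem}\label{thm:twofold}
Let $G$ be an abelian group of odd order, let $G=A\sqcup B$ with $|A|=|B|+1$, and let $z\in A$. Then there are perfect matchings $F^+$ and $F^-$ between $A\setminus\{z\}$ and $B$ in which, taken together, every length occurs exactly twice.
\end{theorem}

The one-fold statement with $z$ prescribed is false: take $G=\Z_5$, $A=\{0,1,2\}$ and $z=1$. For $k\in G$, let $h_k$ be the sign vector on $G\cup\{c\}$ that equals $1$ exactly on $A+k$. When $A$ is an $(n,\frac{n+1}2,\frac{n+1}4)$ difference set, these are the non-constant rows of a Hadamard matrix. Let $2K_{n+1}$ be the complete graph with every edge doubled.

\begin{corollary}\label{cor:fact}
In the setting of Theorem~\ref{thm:twofold}, the multigraph $2K_{n+1}$ has a $1$-factorization $\{F_k^+,F_k^-:k\in G\}$ in which $F_k^+$ and $F_k^-$ satisfy \textup{(R1)} with respect to $h_k$.
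\end{corollary}

The one-fold problem has a positive answer asymptotically.

\begin{theorem}\label{thm:cross}
For every $\varepsilon>0$ there is $n_0$ such that the following holds. If $G$ is an abelian group of odd order $n\ge n_0$ and $G=A\sqcup B$, then there is a partial starter with at least $\min(|A|,|B|)-\varepsilon n$ edges, all of them crossing.
\end{theorem}

For Problem~\ref{prob:same} in nonabelian groups we prove the following.

\begin{theorem}\label{thm:nonab}
For every $\varepsilon>0$ there is $n_0$ such that the following holds. Let $G$ be a nonabelian group of odd order $n\ge n_0$, let $p$ be the least prime dividing the order of its commutator subgroup, and let $G=A\sqcup B$. Then there is a partial starter with at least $(1-1/p-\varepsilon)n/2$ edges, none of them crossing.
\end{theorem}

This is asymptotically optimal as $p\to\infty$, for instance for all nonabelian groups $\Z_p\rtimes\Z_q$ with $p$ prime. Proposition~\ref{prop:exact} gives exact solutions for partitions that are evenly spread over the cosets of an abelian normal subgroup. We do not settle Problem~\ref{prob:same} or Problem~\ref{prob:cross} in full, and their exact forms remain open.

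Characters with values in a field of characteristic $2$ were brought into this subject in \cite{DKSS,Ars}, and we take the use of Jacobi's identity for the character table from \cite{YYY}. The new point is to fix the set of differences as a third set. The count then becomes a sum of products of three minors, which complementation leaves unchanged. Consequently any odd count on one side, such as the one behind Arsovski's theorem, forces a solution on the other side.

\smallskip
Section~\ref{sec:dual} contains the proof of Theorem~\ref{thm:dual}, and Section~\ref{sec:main} that of Theorem~\ref{thm:main}. In Section~\ref{sec:round} we show how to round fractional starters. Problems~\ref{prob:cross} and~\ref{prob:same} are treated in Sections~\ref{sec:cross} and~\ref{sec:nonab}, respectively.

\section{A parity theorem for complementary subarrays}\label{sec:dual}

In this section and the next, $G$ is abelian of odd order.

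\subsection{Preliminaries}
Let $\K$ be the algebraic closure of $\F_2$, and let $\widehat G=\operatorname{Hom}(G,\K^\times)$. As $n$ is odd, we have $|\widehat G|=n$ and $n=1$ in $\K$. The orthogonality relation therefore reads
\begin{equation}\label{eq:orth}
\sum_{\chi\in\widehat G}\chi(g)=
\begin{cases}1&\text{if }g=0,\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $F=(\chi(x))_{x\in G,\chi\in\widehat G}$. For $X\subseteq G$ and $S\subseteq\widehat G$ of equal size, put
\[
\Delta(X,S):=\det\big(\chi(x)\big)_{x\in X,\chi\in S}.
\]
In characteristic $2$ this determinant equals the permanent, so it does not depend on the order of the rows or columns. The empty determinant is $1$. Write $S^{-1}=\{\chi^{-1}:\chi\in S\}$.

\begin{lemma}\label{lem:minors}
Let $X\subseteq G$ and $S,S'\subseteq\widehat G$ all have size $k$. Then
\begin{enumerate}
\item $\Delta(X^c,S^c)=\Delta(X,S^{-1})$;
\item $\sum_{C\subseteq G,\,|C|=k}\Delta(-C,S')\,\Delta(C,S)$ equals $1$ if $S=S'$, and $0$ otherwise.
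\end{enumerate}
\end{lemma}

\begin{proof}
By equation~\eqref{eq:orth}, the $(\chi,x)$-entry of $F^{-1}$ is $\chi(-x)$. Hence $F^{-1}$ is obtained from $F^T$ by permuting columns. So $\det F^{-1}=\det F$, which forces $\det F=1$.

By Jacobi's complementary-minor identity \cite[Section~0.8.4]{HJ}, the minor of $F^{-1}$ with rows $S$ and columns $X$ equals $\Delta(X^c,S^c)/\det F$, the signs being irrelevant. This minor is $\Delta(-X,S)=\Delta(X,S^{-1})$, which proves (1). Part (2) is the Cauchy--Binet formula for the minor of $F^{-1}F=I$ with rows $S'$ and columns $S$.
\end{proof}

\subsection{A character formula}

\begin{lemma}\label{lem:formula}
Let $A,B,C\subseteq G$ have size $k$. Then, in $\K$,
\[
N(A,B,C)=\sum_{S\subseteq\widehat G,\,|S|=k}\Delta(A,S)\,\Delta(-B,S)\,\Delta(C,S).
\]
\end{lemma}

\begin{proof}
The number $N(A,B,C)$ counts the pairs of bijections $\sigma:A\to B$ and $\tau:A\to C$ with $a-\sigma(a)+\tau(a)=0$ for all $a\in A$. We detect each of these equations by \eqref{eq:orth} and expand the product. This gives
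\begin{align*}
N(A,B,C)&=\sum_{\sigma,\tau}\prod_{a\in A}\sum_{\chi\in\widehat G}\chi(a)\chi(-\sigma(a))\chi(\tau(a))\\
&=\sum_{(\chi_a)\in\widehat G^{A}}\Big(\prod_{a\in A}\chi_a(a)\Big)
\Big(\sum_\sigma\prod_{a\in A}\chi_a(-\sigma(a))\Big)
\Big(\sum_\tau\prod_{a\in A}\chi_a(\tau(a))\Big).
\end{align*}
The last two factors are permanents, hence determinants, and they vanish unless the characters $\chi_a$ are distinct. If the $\chi_a$ are distinct and form the set $S$, these factors equal $\Delta(-B,S)$ and $\Delta(C,S)$. Summing the first factor over all bijections $A\to S$ gives $\Delta(A,S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Let $k=|A|$, and note that $-(B^c)=(-B)^c$. By Lemma~\ref{lem:formula} and Lemma~\ref{lem:minors}(1), we have in $\K$ that
\begin{align*}
N(A^c,B^c,C^c)&=\sum_{|S|=k}\Delta(A^c,S^c)\,\Delta((-B)^c,S^c)\,\Delta(C^c,S^c)\\
&=\sum_{|S|=k}\Delta(A,S^{-1})\,\Delta(-B,S^{-1})\,\Delta(C,S^{-1}).
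\end{align*}
The map $S\mapsto S^{-1}$ permutes the $k$-subsets of $\widehat G$, so the last sum is $N(A,B,C)$.
\end{proof}

\section{Orthomorphisms with a prescribed image}\label{sec:main}

It remains to find a set $C$ for which $N(A,B,C)$ is odd. The next lemma is the core of Arsovski's theorem \cite{Ars}; see also \cite{FSX,HKK}. For completeness we include a proof based on Edmonds' matroid intersection theorem \cite{Ed}. This states that two matroids on a set $E$, with rank functions $r_1$ and $r_2$, have a common independent set of size $\min_{T\subseteq E}\big(r_1(T)+r_2(E\setminus T)\big)$.

\begin{lemma}\label{lem:common}
If $X,Y\subseteq G$ have size $k$, then $\Delta(X,S)\Delta(Y,S)\ne0$ for some $k$-subset $S\subseteq\widehat G$.
\end{lemma}

\begin{proof}
For $T\subseteq\widehat G$, let $r_X(T)$ be the rank of the submatrix of $F$ with rows $X$ and columns $T$. Since $F$ is invertible, $r_X$ is the rank function of a matroid of rank $k$ on $\widehat G$. Its bases are the sets $S$ with $\Delta(X,S)\ne0$.

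Fix a basis $S$. For every $\psi\in\widehat G$ we have $\Delta(X,\psi S)=\Delta(X,S)\prod_{x\in X}\psi(x)$, so $\psi S$ is also a basis. The average of $|\psi S\cap T|$ over $\psi$ is $k|T|/n$, and therefore $r_X(T)\ge k|T|/n$. The same holds for $Y$. Thus $r_X(T)+r_Y(T^c)\ge k$ for every $T$, and the two matroids have a common basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=|A|$. By Lemma~\ref{lem:common}, there is $S'$ with $\Delta(A,S')\Delta(-B,S')\ne0$. Lemma~\ref{lem:formula} and Lemma~\ref{lem:minors}(2) give
\[
\sum_{|C|=k}N(A,B,C)\,\Delta(-C,S')=\Delta(A,S')\,\Delta(-B,S')\ne0.
\]
Hence $N(A,B,C)$ is odd for some $C$. By Theorem~\ref{thm:dual}, so is $N(A^c,B^c,C^c)$. There is therefore a bijection $A\to B$ whose differences form $C$, and a bijection $A^c\to B^c$ whose differences form $C^c$. Their union is the required orthomorphism.
\end{proof}

\section{Rounding fractional starters}\label{sec:round}

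In this section $G$ is any group of odd order, and $G=A\sqcup B$. Let $\Lambda$ be the set of lengths. We define two $3$-uniform hypergraphs on $G\sqcup\Lambda$. The edges of $\cH_{\mathrm{cr}}$ are the triples $\{x,y,\lambda\}$ in which $\{x,y\}$ is a crossing edge of length $\lambda$. The hypergraph $\cH_{\mathrm{nc}}$ is defined in the same way from the non-crossing edges. Matchings in these hypergraphs are exactly the partial starters of the two kinds.

Write $\nu$ for the matching number and $\nu^*$ for the fractional matching number. By linear programming duality, $\nu^*$ is the least total weight of a \emph{fractional cover}, that is, a nonnegative weighting of the vertices giving every edge weight at least $1$.

We need two known results. The first is Kahn's form \cite{Kahn} of the Frankl--R\"odl--Pippenger theorem. The second is the removal lemma of Kr\'al', Serra, and Vena \cite{KSV}, due to Green \cite{Green} for abelian groups.

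\begin{lemma}\label{lem:kahn}
For every $\eta>0$ there is $\delta>0$ with the following property. Let $t$ be a fractional matching in a $3$-uniform hypergraph, and suppose that $\sum_{e\supseteq\{u,v\}}t(e)\le\delta$ for all distinct vertices $u,v$. Then there is a matching of size at least $(1-\eta)\sum_e t(e)$.
\end{lemma}

\begin{lemma}\label{lem:removal}
For every $\eta>0$ there is $\gamma>0$ with the following property. Let $X,Y,Z$ be subsets of a group of order $n$, and suppose that $x^{-1}y=z$ has at most $\gamma n^2$ solutions in $X\times Y\times Z$. Then all solutions can be destroyed by deleting at most $\eta n$ elements from each set.
\end{lemma}

\begin{proposition}\label{prop:round}
For every $\varepsilon>0$ there is $n_0$ such that, whenever $n\ge n_0$ and $\cH\in\{\cH_{\mathrm{cr}},\cH_{\mathrm{nc}}\}$, we have $\nu(\cH)\ge\nu^*(\cH)-\varepsilon n$.
\end{proposition}

\begin{proof}
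Fix an integer $s\ge5/\varepsilon$, and let $\delta$ be given by Lemma~\ref{lem:kahn} for $\eta=1/s$. Let $W$ be the largest total weight of a fractional matching of $\cH$ in which every edge has weight at most $\delta/2$. Note that $W\le|\Lambda|\le n/2$. Any two vertices of $\cH$ lie in at most two edges, so Lemma~\ref{lem:kahn} gives
\begin{equation}\label{eq:nuW}
\nu(\cH)\ge W-n/s.
\end{equation}

By duality, there are nonnegative numbers $w_v$ and $\xi_e$ such that
\[
\xi_e+\sum_{v\in e}w_v\ge1\quad\text{for every edge }e,
\qquad
\sum_v w_v+\frac\delta2\sum_e\xi_e=W.
\]
By optimality, $w_v\le1$ for all $v$. Put $w'_v=(\lfloor sw_v\rfloor+2)/s$. Then $w'$ takes at most $s+1$ values, and $w_v+1/s<w_v'\le w_v+2/s$. Call an edge $e$ \emph{light} if $\sum_{v\in e}w'_v<1$. A light edge has $\xi_e>3/s$, while $\sum_e\xi_e\le n/\delta$. Hence there are at most $sn/(3\delta)$ light edges.

Partition $G$ into at most $2(s+1)$ cells, according to membership in $A$ and the value of $w'$. Separately, partition $G\setminus\{1\}$ into at most $s+1$ cells, according to the value of $w'$ on the length $\{z,z^{-1}\}$. Let $X,Y$ be cells of the first partition and $Z$ a cell of the second. Either every solution of $x^{-1}y=z$ in $X\times Y\times Z$ gives a light edge of $\cH$, or none does. In the first case there are at most $sn/\delta$ solutions, since each edge arises from at most two of them.

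For large $n$, we may therefore apply Lemma~\ref{lem:removal} with $\eta=1/(12s(s+1)^3)$ to every triple of cells of the first kind. There are at most $4(s+1)^3$ such triples, so at most $n/s$ elements are deleted in total. Add $1$ to $w'$ at every element deleted from some $X$ or $Y$, and at the length of every element deleted from some $Z$. Every light edge contains one of these vertices, so we obtain a fractional cover of $\cH$. As $\cH$ has at most $3n/2$ vertices,
\[
\nu^*(\cH)\le W+\frac2s\cdot\frac{3n}2+\frac ns=W+\frac{4n}s.
\]
Together with inequality~\eqref{eq:nuW}, this proves the proposition.
\end{proof}

\section{The cross-part problem}\label{sec:cross}

\begin{proof}[Proof of Theorem~\ref{thm:twofold}]
Let $A'=A\setminus\{z\}$. By Theorem~\ref{thm:main}, there is an orthomorphism $\pi$ with $\pi(A')=B$, and hence $\pi(B\cup\{z\})=A'\cup\{z\}$. An orthomorphism has exactly one fixed point. Here it can lie neither in $A'$ nor in $B$, so it is $z$. Thus $\pi$ interchanges $A'$ and $B$, and
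\[
F^+=\{\{x,\pi(x)\}:x\in A'\},\qquad F^-=\{\{x,\pi(x)\}:x\in B\}
\]
are perfect matchings between $A'$ and $B$. As $x$ runs through $G\setminus\{z\}$, the difference $\pi(x)-x$ takes every nonzero value once. So every length $\{g,-g\}$ occurs exactly twice.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fact}]
Let $F_k^{\pm}$ consist of the translate $F^\pm+k$ and the edge $\{z+k,c\}$. Every edge of $F_k^\pm$ has exactly one end in $A+k$, which is (R1). Since $n$ is odd, the $n$ translates of an edge are precisely the $n$ edges of the same length. Hence every edge inside $G$ is covered twice, and clearly so is every edge at $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
We may assume that $|A|\ge|B|$. By Theorem~\ref{thm:main}, there is an orthomorphism $\pi$ with $\pi(B)\subseteq A$. Then also $\pi^{-1}(B)\subseteq A$, so exactly $2|B|$ of the ordered pairs $(x,\pi(x))$ are crossing. Each element of $G$ occurs in at most two of these pairs, and so does each length. Letting each pair contribute weight $1/2$ to its edge, we get $\nu^*(\cH_{\mathrm{cr}})\ge|B|$. Now apply Proposition~\ref{prop:round}.
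\end{proof}

\section{The same-part problem for nonabelian groups}\label{sec:nonab}

\subsection{Exact solutions}

\begin{proposition}\label{prop:exact}
Let $G$ be a group of odd order with an abelian normal subgroup $L$, and let $G=A\sqcup B$. If $|A\cap xL|=|A\cap x^{-1}L|$ for all $x\in G$, then there is a starter with no crossing edge.
\end{proposition}

\begin{proof}
By the abelian case \cite{YYY}, the subgroup $L$ has a starter with no crossing edge. The other cosets split into pairs $\{xL,x^{-1}L\}$. For such a pair, let $\varphi(a)=x^2ax^{-2}$ for $a\in L$. By Theorem~\ref{thm:main}, there is an orthomorphism $\pi$ of $L$ that maps $\{\varphi(a):xa\in A\}$ onto $\{b\in L:x^{-1}b\in A\}$. The edges $\{xa,\,x^{-1}\pi(\varphi(a))\}$ with $a\in L$ form a perfect matching between the two cosets, and none of them is crossing. Moreover,
\[
(xa)^{-1}x^{-1}\pi(\varphi(a))=x^{-2}\varphi(a)^{-1}\pi(\varphi(a))
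\]
runs once through $x^{-2}L$. Squaring permutes the nonidentity elements of $G/L$, so all these edges together use every length exactly once.
\end{proof}

\subsection{Arbitrary partitions}
We use the following theorem of Olson \cite{Ol}.

\begin{lemma}\label{lem:olson}
Let $X,Y$ be nonempty subsets of a finite group $L$. Then there are a nonempty set $S\subseteq XY$ and a subgroup $H$ such that $|S|\ge|X|+|Y|-|H|$, and either $HS=S$ or $SH=S$.
\end{lemma}

From now on $G$ is as in Theorem~\ref{thm:nonab}. Let $L$ be its commutator subgroup, and put $Q=G/L$ and $m=|L|$. Let $r$ be the largest order of a proper subgroup of $L$, so that $1\le r\le m/p$. Let $X$ and $Y$ be nonempty subsets of cosets of $L$. Since $L$ is normal, $X^{-1}Y$ is a translate of a product of two subsets of $L$ of sizes $|X|$ and $|Y|$. Lemma~\ref{lem:olson} therefore gives
\begin{equation}\label{eq:olson}
|X^{-1}Y|\ge\min(m,\,|X|+|Y|-r).
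\end{equation}

By Proposition~\ref{prop:round}, Theorem~\ref{thm:nonab} follows from the next proposition. The idea is to slice every coset of $L$ into $m$ layers and to solve an abelian problem in each layer.

\begin{proposition}\label{prop:frac}
We have $\nu^*(\cH_{\mathrm{nc}})\ge\big((1-1/p)n-1\big)/2$.
\end{proposition}

\begin{proof}
Take a fractional cover of minimum weight; its values lie in $[0,1]$. Let $f(x)$ be the weight of $x\in G$. For $g\ne1$, let $h(g)$ be the weight of the length $\{g,g^{-1}\}$, and put $h(1)=1$. Then
\begin{equation}\label{eq:cover}
f(x)+f(y)+h(x^{-1}y)\ge1
\end{equation}
whenever $x$ and $y$ lie in the same part, including when $x=y$. The weight of the cover is $\big(2\sum_x f(x)+\sum_g h(g)-1\big)/2$.

List each coset $q\in Q$ as $x_{q,1},\dots,x_{q,m}$, putting first the elements of $A$ in nondecreasing order of $f$, and then the elements of $B$ in nonincreasing order of $f$. For $C\in Q$ and $1\le k\le m$, let $h_C(k)$ be the $k$-th largest value of $h$ on $C$, counted with multiplicity. Put $h_C(k)=1$ for $k\le0$, so that $h_C$ is nonincreasing. Finally, write $j^*=\min(j,m+1-j)$.

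\begin{claim}\label{cl:layer}
For $1\le j\le m$,
\[
2\sum_{q\in Q}f(x_{q,j})+\sum_{C\in Q}h_C(2j^*-r)\ge|Q|.
\]
\end{claim}

\begin{poc}
Note that $2j^*-r\le m$. For each $q$, there is a set $X_q\subseteq q$ of size $j^*$ whose elements lie in the same part as $x_{q,j}$ and satisfy $f\le f(x_{q,j})$. Indeed, we can choose it among the first $j$ elements of the list if $x_{q,j}\in A$, and among the last $m+1-j$ elements if $x_{q,j}\in B$.

The group $Q$ is abelian of odd order, so it has an orthomorphism $\pi$ preserving the set $\{q:x_{q,j}\in A\}$, by Theorem~\ref{thm:main} or \cite{YYY}. Fix $q$, and put $q'=\pi(q)$ and $C=q^{-1}q'$. The sets $X_q$ and $X_{q'}$ lie in the same part. By inequality~\eqref{eq:cover}, we have $h\ge1-f(x_{q,j})-f(x_{q',j})$ on $X_q^{-1}X_{q'}$. By inequality~\eqref{eq:olson}, this subset of $C$ has at least $2j^*-r$ elements. Hence
\[
f(x_{q,j})+f(x_{q',j})+h_C(2j^*-r)\ge1,
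\]
which is trivially true when $2j^*-r\le0$. As $q$ runs through $Q$, so do $q'$ and $C$. Summing over $q$ proves the claim.
\end{poc}

Since $m$ is odd, the numbers $2j^*$ for $1\le j\le m$ are $2,2,4,4,\dots,m-1,m-1,m+1$, and the $i$-th smallest of them is at least $i$. Thus, for each $C\in Q$,
\[
\sum_{j=1}^m h_C(2j^*-r)\le\sum_{i=1}^m h_C(i-r)\le r+\sum_{g\in C}h(g).
\]
Summing Claim~\ref{cl:layer} over $j$ now gives
\[
2\sum_{x\in G}f(x)+\sum_{g\in G}h(g)\ge n-r|Q|\ge\Big(1-\frac1p\Big)n.
\]
This completes the proof of the proposition, and of Theorem~\ref{thm:nonab}.
\end{proof}

\end{document}
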